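\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sht}[1]{\mathbb{F}_q\mbox{-}\mathrm{sht}_{#1}}
\newcommand{\grpa}[1]{\mathbb{F}_q\mbox{-}\mathrm{gr}^{+}_{#1}}
\newcommand{\grb}[1]{\mathbb{F}_q\mbox{-}\mathrm{gr}^{+,\mathrm{b}}_{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
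\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Monomial bases for group schemes with $\mathbb{F}_q$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By lifting a basis of monomials from a single fibre, we give a short and self-contained proof of the anti-equivalence between finite $\FF_q$-shtukas and balanced group schemes over an arbitrary $\FF_q$-scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

Over a field of characteristic $p>0$, a closed subgroup scheme of a power of $\Ga$ can be recovered from its homomorphisms to $\Ga$. For finite group schemes, the classical statement is this.

\begin{thm}[\cite{DG}, IV, \S3, 6.7]\label{classical}
Over a field $k$ of characteristic $p$, the functor $\Hom(-,\Ga)$ is an exact anti-equivalence from finite group schemes which embed into a power of $\Ga$ to finite-dimensional $k$-vector spaces with a $p$-linear endomorphism.
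\end{thm}

We are concerned with its extension to $\FF_q$-actions and to a general base. Fix $q=p^r$ and an arbitrary $\FF_q$-scheme $S$. Following Poguntke \cite{Pog}, write $\grpa S$ for the category of finite locally free commutative $S$-group schemes with $\FF_q$-action which, locally on $S$, are isomorphic to $\FF_q$-stable closed subgroup schemes of a power of $\Ga$. Write $\sht S$ for the category of finite $\FF_q$-shtukas, that is, of finite locally free $\mathcal{O}_S$-modules $M$ with an additive endomorphism $f$ such that $f(am)=a^qf(m)$. The two sides are related by
\[\M(G)=\Hom_{\FF_q}(G,\Ga),\qquad \G(M,f)=\Spec\big(\Sym(M)/(m^q-f(m)\mid m\in M)\big).\]

For $0\leq s<r$, let $P_s$ be the module of homomorphisms $x\colon G\to\Ga$ with $x(\alpha g)=\alpha^{p^s}x(g)$ for all $\alpha\in\FF_q$. One calls $G\in\grpa S$ \textit{balanced} if, for $0\leq t<r-1$, the $p$-th power map identifies the Frobenius pullback of $P_t$ with $P_{t+1}$. These objects form a full subcategory $\grb S$. Our purpose is to give a simpler proof of the following result.

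\begin{thm}[\cite{Pog}, Theorem 1.4]\label{main}
The functors $\G\colon\sht S\to\grb S$ and $\M\colon\grb S\to\sht S$ are mutually quasi-inverse anti-equivalences, and both are exact.
\end{thm}

The difficulty is to control the module $\Hom(G,\Ga)$ of primitive elements in the affine algebra of $G$. It is defined as a kernel, so it is not evidently locally free, nor evidently compatible with passage to a fibre. In \cite{Pog}, one shows that the Verschiebung of $G$ vanishes, passes to the Cartier dual, applies the structure theorem for groups of height one over a perfect field, and identifies the primitive elements with the Lie algebra of the dual (Propositions 2.17 and 3.6 there). The eigenspaces $P_s$ then require a base change argument and Theorem \ref{classical}, or else the vanishing of an $\operatorname{Ext}$ group (Theorem 5.10 and Remark 5.11 there).

We use none of these tools. Instead, we work only with primitive elements which are already given over the base, namely the coordinates of an embedding and their iterated $p$-th powers. Among them, choose $x_1,\ldots,x_n$ whose images in one fibre are a maximal linearly independent family. The monomials in the $x_i$ with exponents less than $p$ are then a basis of that fibre, and hence a basis nearby. In this basis, the primitive elements are exactly the linear forms. The independence of the monomials and the description of the primitive elements come from one and the same application of the binomial theorem.

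This basis also yields the second main result of \cite{Pog}, without the classification over perfect fields used there. A group scheme $G\in\grpa S$ is \textit{quasi-balanced} if the $q-1$ eigenspaces of $\FF_q^\times$ in its augmentation ideal have equal rank.

\begin{thm}[cf.\ \cite{Pog}, Theorem 1.5 and Proposition 7.9]\label{second}
For $q\neq4$, an object of $\grpa S$ is quasi-balanced if and only if it is balanced. For $q=4$, it is quasi-balanced if and only if $6$ divides $\rk P_0-\rk P_1$; in particular, balanced still implies quasi-balanced.
\end{thm}

Several authors have contributed to Theorem \ref{main}. The functor $\G$, with its full faithfulness and exactness, is due to Drinfel'd \cite{Drin}, \S2. Taguchi \cite{Ta}, Proposition 1.7, proves the equivalence for those $G$ for which $\M(G)$ is locally free and $\ord G=q^{\rk\M(G)}$. Once these two facts are known, the essential image is found by comparing ranks, and we conclude in that way as well, as does \cite{Pog}. For $q=p$, the theorem is Cartier dual to the commutative case of the classification of groups of height one in \cite{SGA}, VII$_{\mathrm A}$, \S7; see also de Jong \cite{dJ}, \S2. Zink \cite{Zink} considers the same two functors for $q=p$ without finiteness assumptions. Abrashkin \cite{Abr} characterizes the essential image by Faltings's strictness condition, and Hartl and Singh \cite{HS} use this version.

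The computation over a field is classical. It is the commutative case of the description of primitively generated Hopf algebras as restricted enveloping algebras, cf.\ Milnor and Moore \cite{MM}, \S6. The use of a relation of least degree goes back to Artin's theorem on additive homomorphisms (\cite{Lang}, VI, \S12). A comparison of coefficients like ours is made for the groups $\G(M,f)$ in the arXiv version of \cite{Abr}, \S2.2. Generators are lifted from the residue field in \cite{Pog} too, following \cite{SGA}, but for the dual algebra. What we add is the observation that these elementary steps can be carried out in the affine algebra of $G$ itself, inside any generating set of primitive elements closed under $p$-th powers. The freedom to choose that set makes a single proposition deliver local freeness, the eigenspace decomposition, full faithfulness and the exactness of $\M$.

The binomial computation is in \S\ref{sec2}, and the basis is constructed in \S\ref{sec3}. In \S\ref{sec4} we bring in the $\FF_q$-action, and in \S\ref{sec5} we prove Theorem \ref{main}. Theorem \ref{second} is proved in \S\ref{sec6}. No result from the works cited above is used in the proofs.

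\section{Preliminaries on primitive elements}\label{sec2}

Let $A$ be an $\FF_p$-algebra, and let $B$ be a commutative Hopf algebra over $A$, with comultiplication $\Delta$ and counit $\eta$.

\begin{defn}
The $A$-module of primitive elements is
\[\Prim(B)=\{x\in\ker\eta\mid\Delta(x)=x\otimes1+1\otimes x\}=\Hom(\Spec B,\Ga).\]
For $x_1,\ldots,x_n\in B$ and a vector $e$ of non-negative integers, put $x^e=\prod x_i^{e_i}$ and $|e|=\sum e_i$. With $n$ understood, we write $E_m=\{0,\ldots,m-1\}^n$.
\end{defn}

\begin{lemma}\label{linear}
Let $x_1,\ldots,x_n\in\Prim(B)$ and $d\geq0$. Suppose that the family of the $x^e$ with $e\in E_p$ and $|e|<d$ is part of an $A$-basis of $B$. If
\[z=\sum_{e\in E_p,\ |e|\leq d}c_ex^e\qquad(c_e\in A)\]
is primitive, then $c_e=0$ whenever $|e|\neq1$.
\end{lemma}
\begin{proof}
First, $c_0=\eta(z)=0$. The binomial theorem therefore gives
\[0=\Delta(z)-z\otimes1-1\otimes z=\sum_e\ \sum_{\substack{a+b=e\\ a,b\neq0}}c_e\binom{e_1}{a_1}\cdots\binom{e_n}{a_n}\,x^a\otimes x^b.\]
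Each pair $(a,b)$ in this sum occurs once, and satisfies $a,b\in E_p$ and $|a|,|b|<d$. So the tensors $x^a\otimes x^b$ are part of a basis of $B\otimes_AB$, and all coefficients vanish. If $|e|\geq2$, choose $i$ with $e_i\neq0$ and let $a$ be the $i$-th unit vector. We get $e_ic_e=0$. Since $0<e_i<p$, it follows that $c_e=0$.
\end{proof}

\section{Primitively generated Hopf algebras}\label{sec3}

We keep the notation of \S\ref{sec2}. The next statement is the heart of the paper. Its proof uses Lemma \ref{linear} twice, first over a residue field and then over the base.

\begin{prop}\label{basis}
Suppose that $B$ is finite locally free over $A$. Let $X\subseteq\Prim(B)$ be a subset which is closed under $x\mapsto x^p$ and generates the $A$-algebra $B$. Then, locally on $\Spec A$, there are $x_1,\ldots,x_n\in X$ such that
\begin{enumerate}[label=\normalfont$(\alph*)$]
\item the $x^e$ with $e\in E_p$ form a basis of $B$;
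\item $x_1,\ldots,x_n$ form a basis of $\Prim(B)$.
\end{enumerate}
In particular, $\Prim(B)$ is finite locally free and spanned by $X$, and $\rk B=p^{\rk\Prim(B)}$.
\end{prop}
\begin{proof}
Being the kernel of a linear map, $\Prim(B)$ commutes with localization on $A$. Fix a prime $\mathfrak p$ of $A$ with residue field $k$, and denote images in $\overline B=B\otimes_Ak$ by a bar. Choose $x_1,\ldots,x_n\in X$ such that the $\overline x_i$ form a basis of $\Span_k(\overline X)$.

The $\overline x_i$ generate the algebra $\overline B$. As $x_i^p\in X$, each $\overline x_i^{\,p}$ is a linear combination of the $\overline x_j$. Thus any monomial with an exponent $\geq p$ is a linear combination of monomials of smaller degree. By induction, the $\overline x^{\,e}$ with $e\in E_p$ span $\overline B$.

Suppose that they satisfy a non-trivial relation $\sum_{e\in E_p,\,|e|\leq d}c_e\overline x^{\,e}=0$, and take $d$ minimal. Those with $|e|<d$ are then linearly independent, hence part of a basis of the vector space $\overline B$. By Lemma \ref{linear}, applied to $z=0$ in $\overline B$, the relation involves only $\overline x_1,\ldots,\overline x_n$. This contradicts their choice.

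The linear map $A^{E_p}\to B$ given by the $x^e$ is therefore an isomorphism on the fibre at $\mathfrak p$. Shrink $\Spec A$ around $\mathfrak p$ so that $B$ is free. The determinant of this map does not lie in $\mathfrak p$, and after inverting it we have $(a)$. Now Lemma \ref{linear} applies over $A$, for every $d$, and gives $(b)$.
\end{proof}

\section{\texorpdfstring{$\FF_q$}{Fq}-actions and the balance condition}\label{sec4}

\noindent\textbf{Convention:} The modules of homomorphisms below are kernels of maps of quasi-coherent $\mathcal O_S$-modules. All functors and natural maps that we define commute with restriction to open subsets, and the assertions about them are local on $S$. We may therefore take $S=\Spec A$ for an $\FF_q$-algebra $A$. Ranks and orders are locally constant functions on $S$.

\begin{defn}
For $G=\Spec B\in\grpa A$ and $0\leq s<r$, put
\[P_s=P_s(G)=\{x\in\Prim(B)\mid[\alpha]^*x=\alpha^{p^s}x\mbox{ for all }\alpha\in\FF_q\},\]
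where $[\alpha]$ denotes the action of $\alpha$ on $G$. With $\sigma$ the $p$-Frobenius of $A$, define
\[f_t\colon\sigma^*P_t=P_t\otimes_{A,\sigma}A\longrightarrow P_{t+1},\quad x\otimes a\longmapsto ax^p\qquad(0\leq t<r-1).\]
\end{defn}

The characters $\alpha\mapsto\alpha^{p^s}$ of $\FF_q^\times$ are distinct, so the sum of the $P_s$ in the $\FF_q$-vector space $B$ is direct. The module $P_0=\M(G)$ is closed under $x\mapsto x^q$, because $\alpha^q=\alpha$. It generates the algebra $B$, since locally it contains the coordinates of an equivariant closed embedding into a power of $\Ga$.

\begin{thm}\label{eigen}
Let $G=\Spec B\in\grpa A$.
\begin{enumerate}[label=\normalfont$(\alph*)$]
\item We have $\Prim(B)=\bigoplus_{s=0}^{r-1}P_s$. Each $P_s$ is finite locally free, say of rank $n_s$, and $\ord G=p^{n_0+\cdots+n_{r-1}}$.
\item The maps $f_t$ are surjective. Hence $n_0\geq n_1\geq\cdots\geq n_{r-1}$.
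\item If a submodule $N\subseteq P_0$ is closed under $x\mapsto x^q$ and generates the algebra $B$, then $N=P_0$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $N$ be as in $(c)$; one possible choice is $P_0$. Put $X_s=\{y^{p^s}\mid y\in N\}\subseteq P_s$. The set $X=X_0\cup\cdots\cup X_{r-1}$ is closed under $p$-th powers and generates $B$. By Proposition \ref{basis},
\[\Prim(B)=\sum_s\Span_A(X_s)\subseteq\bigoplus_sP_s\subseteq\Prim(B).\]
Equality holds throughout, and so $P_s=\Span_A(X_s)$ for every $s$. Now $(a)$ follows from Proposition \ref{basis}, as a direct summand of a finite locally free module is finite locally free. Part $(b)$ holds because the image of $f_t$ contains $X_{t+1}$. Part $(c)$ is the case $s=0$.
\end{proof}

\begin{cor}[cf.\ \cite{Pog}, Lemma 5.12]\label{balanced}
For $G\in\grpa A$, each of the following conditions implies the others.
\begin{enumerate}[label=\normalfont$(\roman*)$]
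\item $G$ is balanced, that is, all $f_t$ are isomorphisms.
\item The map $(\sigma^{r-1})^*P_0\to P_{r-1}$ induced by $x\mapsto x^{p^{r-1}}$ is injective.
\item $n_0=\cdots=n_{r-1}$.
\item $\ord G=q^{n_0}$.
\end{enumerate}
\end{cor}
\begin{proof}
A surjection of finite locally free modules is injective exactly when the ranks agree. By Theorem \ref{eigen}, $(a)$ and $(b)$, each condition thus says that $n_0=n_{r-1}$.
\end{proof}

\begin{rem}
In \cite{Pog}, the maps in $(i)$ and $(ii)$ are written without the Frobenius pullback. They are to be read in linearized form, as in Remark 6.11 there. Over a perfect ring this makes no difference. Over an imperfect field the linearization is necessary: for $r>1$ and $G=\alpha_q$, the map $P_0\to P_1$ itself is $ax\mapsto a^px^p$, which is not surjective.
\end{rem}

\section{The Drinfel'd and Dieudonn\'e functors}\label{sec5}

\begin{defn}
For $G\in\grpa A$, we equip $\M(G)=P_0(G)$ with the map $x\mapsto x^q$. By Theorem \ref{eigen}, $(a)$, this is an object of $\sht A$. For $M=(M,f)\in\sht A$, put
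\[B_M=\Sym(M)/(m^q-f(m)\mid m\in M),\qquad\G(M)=\Spec B_M.\]
For every $A$-algebra $R$, the set
\begin{equation}\label{points}
\G(M)(R)=\{\varphi\in\Hom_A(M,R)\mid\varphi(f(m))=\varphi(m)^q\mbox{ for all }m\in M\}
\end{equation}
is an $\FF_q$-subspace of $\Hom_A(M,R)$. This gives $\G(M)$ its group law and its $\FF_q$-action.
\end{defn}

\begin{lemma}\label{order}
If $M\in\sht A$ has a basis $x_1,\ldots,x_n$, then the $x^e$ with $e\in E_q$ form a basis of $B_M$. Consequently, $\G(M)\in\grpa A$ and $\ord\G(M)=q^{\rk M}$ for every $M\in\sht A$.
\end{lemma}
\begin{proof}
The map $m\mapsto m^q-f(m)$ is $q$-linear. So the ideal defining $B_M$ in $A[x_1,\ldots,x_n]$ is generated by the $z_i=x_i^q-f(x_i)$. For $e\in E_q$ and $h\in\ZZ_{\geq0}^n$, we have
\[x^ez^h=x^{e+qh}+(\mbox{terms of smaller degree}).\]
Every exponent vector is uniquely of the form $e+qh$, so the $x^ez^h$ form a basis of the polynomial ring. Those with $h\neq0$ span the ideal $(z_1,\ldots,z_n)$, which proves the first claim. For the second, note that a local basis of $M$ defines an equivariant closed embedding of $\G(M)$ into $\Ga^n$.
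\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $M\in\sht A$ and $G=\Spec B\in\grpa A$, evaluation defines natural morphisms
\begin{align*}
v_M&\colon M\longrightarrow\M(\G(M)),&m&\longmapsto(\varphi\mapsto\varphi(m)),\\
u_G&\colon G\longrightarrow\G(\M(G)),&g&\longmapsto(x\mapsto x(g)).
\end{align*}

The map $v_M$ is induced by the canonical map $M\to B_M$, so it is injective by Lemma \ref{order}. Its image generates $B_M$ and is closed under $q$-th powers, so it is surjective by Theorem \ref{eigen}, $(c)$. In particular, $\ord\G(M)=q^{\rk\M(\G(M))}$, and $\G(M)$ is balanced by Corollary \ref{balanced}.

The algebra map $u_G^*\colon B_{\M(G)}\to B$ is surjective, because $\M(G)$ generates $B$. If $G$ is balanced, then its source and target are locally free of the same rank $q^{n_0}$, by Lemma \ref{order} and Corollary \ref{balanced}. So $u_G$ is an isomorphism. This proves the anti-equivalence.

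It remains to check exactness. As usual, this refers to the underlying modules on one side and to fppf sheaves on the other. Let $0\to M'\to M\to M''\to0$ be exact in $\sht A$. By \eqref{points}, the kernel of $\G(M)\to\G(M')$ is $\G(M'')$. Locally, we can extend a basis of $M'$ to one of $M$. By Lemma \ref{order}, $B_M$ is then free over $B_{M'}$ on the monomials with exponents $<q$ in the added basis vectors. Hence $\G(M)\to\G(M')$ is an fppf covering, and $\G$ is exact.

Finally, let $0\to G'\to G\to G''\to0$ be exact in $\grpa A$. Then $0\to\M(G'')\to\M(G)\to\M(G')$ is exact, by left exactness of $\Hom$. The morphism $G'\to G$ is a closed embedding, being a base change of the unit section of $G''$. So the image of $\M(G)$ in $\M(G')$ generates the affine algebra of $G'$. It is closed under $q$-th powers, and thus equals $\M(G')$ by Theorem \ref{eigen}, $(c)$.
\end{proof}

\section{The quasi-balance condition}\label{sec6}

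Let $G=\Spec B\in\grpa A$, with augmentation ideal $I=\ker\eta$ and eigenspaces
\[I_j=\{x\in I\mid[\alpha]^*x=\alpha^jx\mbox{ for all }\alpha\in\FF_q\},\qquad1\leq j\leq q-1.\]
We compute their ranks from the $n_s$, which we may assume constant. The idea of evaluating at a root of unity and taking absolute values is due to Poguntke and Sauermann, who apply it to products of the groups $\alpha_{p^s}$ (\cite{Pog}, Proposition 7.9). With Proposition \ref{basis}, it applies to every $G$ directly.

\begin{lemma}\label{character}
The $I_j$ are finite locally free. Let $\zeta\neq1$ be a complex $(q-1)$-th root of unity, and put $w_s=(\zeta^{p^s}-1)/(\zeta-1)$. Then
\begin{equation}\label{product}
1+\sum_{j=1}^{q-1}\rk(I_j)\,\zeta^j=\prod_{s=1}^{r-1}w_s^{\,n_{s-1}-n_s}.
\end{equation}
\end{lemma}
\begin{proof}
Apply Proposition \ref{basis} to $X=P_0\cup\cdots\cup P_{r-1}$. Exactly $n_s$ of the resulting elements $x_i$ lie in $P_s$; give these the weight $p^s$. Locally, $I_j$ is then free on the monomials $x^e$, $0\neq e\in E_p$, whose total weight is congruent to $j$ modulo $q-1$. The $w_s$ are non-zero, as $p$ is prime to $q-1$. Hence the left side of \eqref{product} equals
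\[\prod_{s=0}^{r-1}\big(1+\zeta^{p^s}+\cdots+\zeta^{(p-1)p^s}\big)^{n_s}=\prod_{s=0}^{r-1}\Big(\frac{w_{s+1}}{w_s}\Big)^{n_s}.\]
Since $w_0=w_r=1$, this is the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Fourier inversion on $\ZZ/(q-1)$, the ranks of the $I_j$ are all equal if and only if \eqref{product} takes the value $1$ for every $\zeta$ as above. This holds if $G$ is balanced, for then all exponents vanish.

If $r=1$, every $G$ is balanced and we are done. Suppose that $r\geq2$ and $q\neq4$, so that $q\geq8$. Take $\zeta=\exp(2\pi i/(q-1))$. For $0<s<r$ we have $2\leq p^s\leq q/2\leq q-3$, and therefore
\[|w_s|=\frac{\sin(\pi p^s/(q-1))}{\sin(\pi/(q-1))}>1.\]
The exponents in \eqref{product} are non-negative by Theorem \ref{eigen}, $(b)$. If the product is $1$, they must all vanish, and $G$ is balanced.

For $q=4$, the product is $(1+\zeta)^{n_0-n_1}$. For both choices of $\zeta$, the number $1+\zeta$ is a primitive sixth root of unity, and the claim follows.
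\end{proof}

\begin{thebibliography}{99}

\bibitem{Abr}
V.~Abrashkin, \textit{Galois modules arising from Faltings's strict modules}, Compos. Math. \textbf{142} (2006), 867--888; arXiv:math/0403542.

\bibitem{dJ}
A.~J. de~Jong, \textit{Finite locally free group schemes in characteristic $p$ and Dieudonn\'e modules}, Invent. Math. \textbf{114} (1993), 89--137.

\bibitem{DG}
M.~Demazure and P.~Gabriel, \textit{Groupes alg\'ebriques. Tome I}, Masson, Paris; North-Holland, Amsterdam, 1970.

\bibitem{SGA}
M.~Demazure and A.~Grothendieck (eds.), \textit{Sch\'emas en groupes I} (SGA 3), Lecture Notes in Math. \textbf{151}, Springer, 1970.

\bibitem{Drin}
V.~G. Drinfel'd, \textit{Moduli varieties of $F$-sheaves}, Funktsional. Anal. i Prilozhen. \textbf{21} (1987), no.~2, 23--41.

\bibitem{HS}
U.~Hartl and R.~K. Singh, \textit{Local shtukas and divisible local Anderson modules}, Canad. J. Math. \textbf{71} (2019), 1163--1207; arXiv:1511.03697.

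\bibitem{Lang}
S.~Lang, \textit{Algebra}, revised third edition, Grad. Texts in Math. \textbf{211}, Springer, 2002.

\bibitem{MM}
J.~W. Milnor and J.~C. Moore, \textit{On the structure of Hopf algebras}, Ann. of Math. (2) \textbf{81} (1965), 211--264.

\bibitem{Pog}
T.~Poguntke, \textit{Group schemes with $\FF_q$-action}, Bull. Soc. Math. France \textbf{145} (2017), 345--380; arXiv:1502.02150. Numbering refers to the arXiv version.

\bibitem{Ta}
Y.~Taguchi, \textit{A duality for finite $t$-modules}, J. Math. Sci. Univ. Tokyo \textbf{2} (1995), 563--588.

\bibitem{Zink}
T.~Zink, \textit{On the classification of flat commutative group schemes $G$ with $V_G=0$}, note, \url{https://www.math.uni-bielefeld.de/~zink/V=0Gruppen.pdf}.

\end{thebibliography}

\end{document}
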